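\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\nphi{{\mathfrak N}_\varphi}
\def\aphi{{\mathfrak A}_\varphi}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\V{{\mathcal V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{INTERSECTING JONES PROJECTIONS WITHOUT MODULAR COVARIANCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\varphi$ be a normal semifinite faithful weight on a von Neumann algebra $M$, let $\{N_i:i\in I\}$ be von Neumann subalgebras with intersection $N$, and let $e_i$, $e$ be the associated projections on the GNS space. Carpi proved that $e=\bigwedge_i e_i$ when the $N_i$ admit $\varphi$-preserving conditional expectations and $\varphi$ is semifinite on $N$. We remove all semifiniteness assumptions on the subalgebras. We also allow expectations $E_i$ for which $\varphi\circ E_i$ is only absolutely continuous with respect to $\varphi$, and show that the equality then holds if and only if $\bigcap_i e_i\H$ is spanned by closable vectors. It can fail for two subfactors of index two whose expectations preserve a state up to a factor arbitrarily close to $1$. Finally, the equality holds for all families of subalgebras of $M$ if and only if every projection of finite weight is finite.
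\end{abstract}

\section{Introduction}
Let $\varphi$ be a normal semifinite faithful (n.s.f.) weight on a von Neumann algebra $M$, with GNS space $\H$, modular operator $\Delta$ and modular group $\sigma$. The square integrable elements of a von Neumann subalgebra $N$ span a closed subspace $\H_N$ of $\H$. We call the projection onto $\H_N$ the Jones projection of $N$, whether or not it comes from a conditional expectation. For a family $\{N_i:i\in I\}$ with Jones projections $e_i$, the Jones projection $e$ of $N=\bigcap_iN_i$ is dominated by every $e_i$. The problem is to decide when
\begin{equation}\label{equality}
e=\bigwedge_{i\in I}e_i .
\end{equation}

For finite algebras this equality goes back to Skau \cite{Skau}. Jones and Xu \cite{JonesXu} needed it in their work on intersections of finite index subfactors and conjectured it for inclusions of completely rational conformal nets. Carpi \cite[Theorem 3.3]{Carpi} settled the conjecture by proving (\ref{equality}) under two hypotheses: each $N_i$ is \emph{modular covariant}, meaning that it is $\sigma$-invariant and that $\varphi$ is semifinite on it, and $\varphi$ is semifinite on $N$ too.

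In this paper we determine how far these hypotheses can be relaxed. Semifiniteness turns out to be superfluous, both on $N$ and on the $N_i$ (Corollary \ref{invariant}). This is a special case of Theorem \ref{main}, which also covers subalgebras that are not $\sigma$-invariant. Among them are the ranges of faithful normal conditional expectations $E_i$ such that $\varphi\circ E_i\leq c_i\varphi$ or, more generally, such that $\varphi\circ E_i$ is absolutely continuous with respect to $\varphi$. For these families we identify $\H_N$ as the closed span of the closable vectors in $\bigcap_i\H_{N_i}$. This gives a necessary and sufficient condition for (\ref{equality}), and also the inclusion
\begin{equation}\label{half}
D(\Delta^{1/2})\cap\bigcap_{i\in I}\H_{N_i}\subset\H_N .
\end{equation}
The exponent $1/2$ is optimal. Example \ref{dihedral} shows that it cannot be lowered, so that (\ref{equality}) fails, for a pair of index two subfactors of a type ${\rm III}_1$ factor with a state $\omega$ satisfying $\omega\circ E_1=\omega$ and $\lambda\omega\leq\omega\circ E_2\leq\lambda^{-1}\omega$, where $\lambda\in(0,1)$ is arbitrary.

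We then find all the pairs $(M,\varphi)$ for which no hypothesis on the subalgebras is needed. They are those in which every projection of finite weight is finite (Theorem \ref{classification}). For every other pair, even (\ref{half}) fails for two abelian subalgebras. A version of (\ref{equality}) for real subspaces, with no assumption on $M$ or on the individual $N_i$, is given for states in Proposition \ref{real}.

The use of the closed operators $L_\xi$ of modular theory is taken from \cite{Carpi}. There $L_\xi$ is shown to commute with the Jones projection, which relies on modular covariance. We look instead at the projection onto the graph of $L_\xi$, that is, Stone's characteristic matrix \cite{Stone}, and show that it is fixed by the conditional expectations. In the $\sigma$-invariant case one could also average, as in the mean ergodic theorem of Kov\'acs and Sz\H{u}cs \cite{KS}. Uniformly bounded quasi-invariance likewise leads back to an invariant state, see \cite{DR}. In Theorem \ref{main}, however, the $E_i$ need not be bounded on $\H$ and need not preserve a common faithful normal state.

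\section{Preliminaries and notations}
Throughout, $\varphi$ is a n.s.f.\ weight on $M$ and von Neumann subalgebras contain the unit of $M$. We put $\nphi=\{x\in M:\varphi(x^*x)<\infty\}$, write $x\mapsto x_\varphi$ for the GNS map of $\nphi$ into $\H$, and let $M$ act on $\H$ by $xy_\varphi=(xy)_\varphi$. Thus
$$\H_N=\overline{\{x_\varphi:x\in N\cap\nphi\}},\qquad \Delta^{it}\H_N=\H_{\sigma_t(N)} .$$
Let $S=J\Delta^{1/2}$ be the closure of $x_\varphi\mapsto(x^*)_\varphi$, $x\in\nphi\cap\nphi^*$. Let $\aphi'$ be the right Hilbert algebra of $\varphi$. It is a dense subspace of $\H$, and each $\eta\in\aphi'$ gives an operator $R_\eta\in M'$ with $R_\eta x_\varphi=x\eta$ for $x\in\nphi$. For $\xi\in\H$ we set
$$L^0_\xi\eta=R_\eta\xi,\qquad\eta\in\aphi' .$$
We call $\xi$ \emph{closable} if $L^0_\xi$ is closable, and then write $L_\xi$ for the closure. For $x\in\nphi$ the vector $x_\varphi$ is closable and $L_{x_\varphi}=x$.

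We use the following standard facts, see \cite[\S\S 2--4, 10]{Stratila} or \cite[Chapters VI--IX]{TakesakiII}.
\begin{itemize}
\item[(P1)] The $R_\eta$ form a $\sigma$-weakly dense $*$-subalgebra of $M'$. For $\zeta,\eta\in\aphi'$ one has $R_\zeta\eta\in\aphi'$ and $R_{R_\zeta\eta}=R_\zeta R_\eta$.
\item[(P2)] If $a\in M$, $\xi\in\H$ and $L^0_\xi\subset a$, then $a\in\nphi$ and $a_\varphi=\xi$.
\item[(P3)] Every vector in $D(S)=D(\Delta^{1/2})$ is closable.
\item[(P4)] $\nphi y\subset\nphi$ whenever $y$ is entire analytic for $\sigma$. If $z$ is a projection fixed by $\sigma$, then $\varphi(zxz)\leq\varphi(x)$ for $x\geq0$, and $\varphi$ restricts to a n.s.f.\ weight on $zMz$ whose modular group is the restriction of $\sigma$.
\item[(P5)] A subalgebra is modular covariant if and only if it is the range of a faithful normal conditional expectation $E$ with $\varphi\circ E=\varphi$ and $\varphi$ is semifinite on it \cite{Takesaki72}.
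\end{itemize}

A weight $\psi$ on $M$ will be called \emph{absolutely continuous} with respect to $\varphi$, written $\psi\ll\varphi$, if the function $x\mapsto\psi(x^*x)\in[0,\infty]$ is lower semicontinuous on $\nphi$ for the norm $\|x_\varphi\|$ (cf.\ \cite{Kosaki} for states). This holds if $\psi\leq c\varphi$ for some constant $c$, and it is preserved by pointwise suprema. In particular it holds for all the weights $\varphi(h\,\cdot\,)$ of \cite{PT}, with $h$ positive self-adjoint and affiliated with the centralizer of $\varphi$.

A subalgebra $N$ will be called \emph{$\varphi$-finite} if every projection $p\in N$ with $\varphi(p)<\infty$ is finite in $N$. This property passes to subalgebras. We shall need the following remark on finite projections.
\begin{itemize}
\item[(P6)] Let $t_1\geq t_2\geq\dots$ be finite projections of a von Neumann algebra $P$ with infimum $0$. If a projection $r\in P$ satisfies $r\precsim t_n$ for all $n$, then $r=0$.
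\end{itemize}
Indeed we may assume $r\leq t_1$, and then the centre-valued trace $\tau$ of $t_1Pt_1$ gives $\tau(r)\leq\tau(t_n)\downarrow0$.

For any $\xi\in\H$ let $p_\xi$ be the projection of $\H\oplus\H$ onto the closure of the graph of $L^0_\xi$. By (P1) this graph is invariant under the operators $R_\zeta\oplus R_\zeta$, so that $p_\xi\in M_2(M)$. If $\xi$ is closable, then $L_\xi$ is affiliated with a subalgebra $N$ exactly when $p_\xi\in M_2(N)$.

\begin{proposition}\label{graph}
Let $\xi\in\H$.
\begin{itemize}
\item[(i)] A row $(a\ \,b)$ with entries in $M$ satisfies $(a\ \,b)\,p_\xi=0$ if and only if $a\in\nphi$ and $a_\varphi+b\xi=0$.
\item[(ii)] If $\xi$ is closable and $L_\xi$ is affiliated with a subalgebra $N$, then $\xi\in\H_N$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The first condition says that $a\eta=R_\eta(-b\xi)$ for all $\eta\in\aphi'$. By (P2) this is equivalent to the second.

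(ii) Let $b_n=1_{[0,n]}(|L_\xi^*|)$. Then $b_nL_\xi$ extends to an element $x_n\in N$, and $x_n\eta=R_\eta b_n\xi$ for $\eta\in\aphi'$. By (P2), $x_n\in\nphi$ and $(x_n)_\varphi=b_n\xi\to\xi$.
\end{proof}

\section{Results}
If $\Phi$ is a linear map on $M$, we write $\Phi_2$ for its entrywise action on $M_2(M)$.

\begin{lemma}\label{key}
Let $N\subset M$ be a von Neumann subalgebra and let $\Phi:M\to M$ be a completely positive contractive $N$-bimodule map such that $\varphi\circ\Phi\ll\varphi$. Then $\Phi_2(1-p_\xi)\leq1-p_\xi$ for every $\xi\in\H_N$.
\end{lemma}
\begin{proof}
Put $q=1-p_\xi$ and $\psi=\varphi\circ\Phi$. Choose $y_n\in N\cap\nphi$ with $(y_n)_\varphi\to\xi$, and let $(a\ \,b)$ be a row of $q$. By Proposition \ref{graph}(i) the elements $x_n=a+by_n$ lie in $\nphi$ and $(x_n)_\varphi\to0$. Since $x_n-x_m=b(y_n-y_m)$ and $\Phi(b^*b)\leq1$, the bimodule property gives
$$\psi\big((x_n-x_m)^*(x_n-x_m)\big)\leq\|(y_n-y_m)_\varphi\|^2 .$$
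Let $m\to\infty$. By the Schwarz inequality for $\Phi$ and lower semicontinuity,
$$\varphi\big(\Phi(x_n)^*\Phi(x_n)\big)\leq\psi(x_n^*x_n)\leq\|(y_n)_\varphi-\xi\|^2 .$$
Thus $\Phi(x_n)=\Phi(a)+\Phi(b)y_n$ belongs to $\nphi$ and $\Phi(x_n)_\varphi\to0$. It follows that $\Phi(a)\in\nphi$ and $\Phi(a)_\varphi+\Phi(b)\xi=0$. Applying Proposition \ref{graph}(i) to both rows we get $\Phi_2(q)p_\xi=0$. As $0\leq\Phi_2(q)\leq1$, this means $\Phi_2(q)\leq q$.
\end{proof}

The next lemma adapts to weights the $BT$- and $T$-theorems of Murray and von Neumann \cite{MvN}. See also \cite{Dye} and, for a related class of weights, \cite{Trunov}.

\begin{lemma}\label{finite}
Let $N\subset P$ be von Neumann subalgebras of $M$, with $P$ $\varphi$-finite. Then every $\xi\in\H_N$ is closable. If $L_\xi$ is affiliated with $P$, then it is affiliated with $N$.
\end{lemma}
\begin{proof}
Write $\xi=\sum_{k\geq1}(y_k)_\varphi$ with $y_k\in N\cap\nphi$ and $C=\sum_k4^k\|(y_k)_\varphi\|^2<\infty$. Put $d_m=\sum_{k\leq m}4^ky_k^*y_k$. The operators $(1+d_m)^{-1}$ decrease to some $g\in N$. From $1-(1+d_m)^{-1}\leq d_m$ and normality we get $\varphi(1-g)\leq C$. From $g\leq(1+d_m)^{-1}$ we get $\|(1+d_m)^{1/2}g^{1/2}\|\leq1$, hence $\|y_kg^{1/2}\|\leq2^{-k}$. So $c=\sum_ky_kg^{1/2}$ is an element of $N$.

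Let $\eta\in\aphi'$. Since $y_k\eta=R_\eta(y_k)_\varphi$, we have $(\eta,d_m\eta)\leq C\|R_\eta\|^2$. Letting $m\to\infty$ in
$$|(\eta,\zeta)|^2\leq(\eta,(1+d_m)\eta)\,(\zeta,(1+d_m)^{-1}\zeta),\qquad\zeta\in\H,$$
we see that $|(\eta,\zeta)|$ is bounded by a constant times $\|g^{1/2}\zeta\|$. Hence $\eta=g^{1/2}\eta'$ for some $\eta'\in\H$, and $L^0_\xi\eta=\sum_ky_k\eta=c\eta'$. As $\aphi'$ is dense, $g$ is injective, and we have shown that $L^0_\xi\subset cg^{-1/2}$.

The projections $t_n=1_{[0,2^{-n}]}(g)$, $n\geq1$, decrease to $0$. They are finite in $P$ because $\varphi(t_n)\leq2\varphi(1-g)<\infty$. Let $l_n\in N$ be the range projection of $ct_n$. The $l_n$ decrease and $l_n\precsim t_n$, so they are finite in $P$ and, by (P6), $l_n\downarrow0$. Since $(1-l_n)ct_n=0$, we have
$$(1-l_n)L^0_\xi\subset a_n,\qquad\mbox{where }a_n=(1-l_n)\,c\,g^{-1/2}(1-t_n)\in N .$$
Therefore the domain of $Y=(L^0_\xi)^*$ contains the dense subspace $\D=\bigcup_n(1-l_n)\H$, and $Y(1-l_n)=a_n^*$. In particular $\xi$ is closable.

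Suppose now that $L_\xi$, and hence $Y$, is affiliated with $P$. Let $r_m=1_{[0,m]}(|Y|)\in P$. By Kaplansky's formula $r_m-r_m\wedge(1-l_n)\precsim l_n$, so (P6) gives $r_m\wedge(1-l_n)\uparrow r_m$ as $n\to\infty$. Since $Y$ is bounded on each $r_m\H$ and $\bigcup_mr_m\H$ is a core for $Y$, it follows that $\D$ is a core as well. The elements of $N'$ leave $\D$ invariant and commute with $Y$ on it. Hence $Y$ and $L_\xi=Y^*$ are affiliated with $N$.
\end{proof}

We say that a von Neumann subalgebra $N\subset M$ is \emph{admissible} if it satisfies at least one of the following conditions.
\begin{itemize}
\item[(A)] $\sigma_t(N)=N$ for all $t\in\RR$.
\item[(B)] $N$ is the range of a faithful normal conditional expectation $E$ on $M$ with $\varphi\circ E\ll\varphi$.
\item[(C)] $N$ is the fixed point algebra of a group $G$ of automorphisms of $M$ with $\varphi\circ\alpha\ll\varphi$ for all $\alpha\in G$.
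\item[(D)] $N$ is contained in a $\varphi$-finite subalgebra satisfying (A), (B) or (C).
\end{itemize}
None of them requires $\varphi$ to be semifinite on $N$. For modular covariant $N$ and $\xi\in D(S)$ the following statement is \cite[Proposition 3.2]{Carpi}.

\begin{proposition}\label{affiliated}
If $N$ is admissible and $\xi\in\H_N$ is closable, then $L_\xi$ is affiliated with $N$.
\end{proposition}
\begin{proof}
We must show that $q=1-p_\xi$ belongs to $M_2(N)$.

In case (B), Lemma \ref{key} shows that $q-E_2(q)$ is positive. It is annihilated by the faithful map $E_2$, so $q=E_2(q)\in M_2(N)$.

In case (C), the same lemma applied to $\alpha$ and $\alpha^{-1}$ gives $\alpha_2(q)=q$ for all $\alpha\in G$.

In case (A), the $\sigma$-weak closure of the left ideal $N\cap\nphi$ of $N$ has the form $Nz$ for a unique projection $z\in N$, which is then fixed by $\sigma$. The entire analytic elements of $N$ are $\sigma$-weakly dense in $N$. Hence, by (P4), $Nz$ is a two-sided ideal and $z$ is central in $N$ (cf.\ \cite[\S6.1]{Yang} for the case of the centralizer). If $z=0$ then $\xi=0$ and there is nothing to prove. Otherwise $Nz$ is a modular covariant subalgebra of $zMz$. Let $E:zMz\to Nz$ be the expectation given by (P5), and put $\Phi(x)=E(zxz)$. Then $\varphi\circ\Phi\leq\varphi$, so Lemma \ref{key} applies. With $Z={\rm diag}(z,z)$ it yields $E_2(ZqZ)\leq ZqZ$, and faithfulness gives $ZqZ=E_2(ZqZ)\in M_2(N)$.

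It remains to compute $(1-Z)q$. Let $(a\ \,b)$ be a row of $q$ and take $y_n\in N\cap\nphi$ with $(y_n)_\varphi\to\xi$. Since $y_n(1-z)=0$, (P4) gives
$$\|(a(1-z))_\varphi\|=\|((a+by_n)(1-z))_\varphi\|\leq\|(a+by_n)_\varphi\|\to0 .$$
So the first column of $q(1-Z)$ vanishes, and with it the first row of $(1-Z)q$. Moreover $(1-z)\xi=0$, hence $(0\ \ 1-z)\,p_\xi=0$. Thus the second row of $(1-Z)q$ is $(0\ \ 1-z)$. We conclude that $(1-Z)q={\rm diag}(0,1-z)=q(1-Z)$, and so
$$q=ZqZ+{\rm diag}(0,1-z)\in M_2(N).$$

Case (D) follows from the other three and Lemma \ref{finite}.
\end{proof}

We come to the main theorem.

\begin{theorem}\label{main}
Let $\{N_i:i\in I\}$ be a family of admissible subalgebras of $M$ with Jones projections $e_i$. Let $e$ be the Jones projection of $N=\bigcap_iN_i$ and put $\F=\bigcap_i\H_{N_i}$.
\begin{itemize}
\item[(i)] $\H_N$ is the closed linear span of the closable vectors in $\F$. In particular $\F\cap D(\Delta^{1/2})\subset\H_N$, and $e=\bigwedge_ie_i$ if and only if the closable vectors of $\F$ are total in $\F$.
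\item[(ii)] If $\Delta^{it}\F=\F$ for all $t\in\RR$, or if one of the $N_i$ is $\varphi$-finite, then $e=\bigwedge_ie_i$.
\item[(iii)] $N$ is modular covariant with $e=\bigwedge_ie_i$ if and only if $\F$ is separating for $M$ and $\Delta^{it}\F=\F$ for all $t\in\RR$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $\xi\in\F$ be closable. By Proposition \ref{affiliated},
\begin{equation}\label{inN}
p_\xi\in\bigcap_{i\in I}M_2(N_i)=M_2(N),
\end{equation}
so $\xi\in\H_N$ by Proposition \ref{graph}(ii). Conversely the vectors $x_\varphi$, $x\in N\cap\nphi$, are closable and lie in $\F$. The inclusion $\F\cap D(\Delta^{1/2})\subset\H_N$ follows from (P3).

(ii) In the first case $\F$ reduces $\Delta$, so $\F\cap D(\Delta^{1/2})$ is dense in $\F$. In the second case all vectors of $\F$ are closable by Lemma \ref{finite}. In both cases (i) applies.

(iii) Let $N$ be modular covariant. Then $\H_N$ is invariant under $\Delta^{it}$. It is also separating, because $x\H_N=0$ implies $x(N\cap\nphi)=0$ and hence $x=0$. This proves one implication.

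Conversely, let $\F$ be invariant and separating. By (ii), $\F=\H_N$. For $x\in N\cap\nphi$ we may apply (\ref{inN}) to $\xi=\sigma_t(x)_\varphi\in\F$, and we find $\sigma_t(x)\in N$. So the $\sigma$-weak closure $Nz$ of $N\cap\nphi$ is $\sigma$-invariant. If $w$ is the central support of the projection $z$ in $N$, then $(1-w)\H_N=0$, whence $w=1$. Thus $N$ is the $\sigma$-weakly closed linear span of $(Nz)(Nz)^*$ and is itself $\sigma$-invariant. As in the proof of Proposition \ref{affiliated}, $z$ is then central in $N$. So $z=w=1$, which means that $\varphi$ is semifinite on $N$.
\end{proof}

The first condition in (ii) is satisfied as soon as the modular group permutes the $N_i$. In particular we obtain the equality of \cite[Theorem 3.3]{Carpi} with no semifiniteness assumption on any of the subalgebras.

\begin{corollary}\label{invariant}
If $\{N_i:i\in I\}$ is any family of $\sigma$-invariant von Neumann subalgebras of $M$, then $e=\bigwedge_{i\in I}e_i$.
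\end{corollary}

The following example shows that Theorem \ref{main}(i) is sharp.

\begin{example}\label{dihedral}
Let $X=\ZZ\cup\{*\}$. Let $s_1,s_2$ be the involutions of $X$ which fix $*$ and act on $\ZZ$ by $s_1(n)=-n$ and $s_2(n)=1-n$. They generate a group which is transitive on $\ZZ$. Let $(P,\psi)$ be the infinite tensor product, indexed by $\ZZ$, of copies of a type ${\rm III}_1$ factor with a faithful normal state. Permuting the tensor factors by $s_j$ gives an outer automorphism $\beta_j$ of $P$ which preserves $\psi$. On the type ${\rm III}_1$ factor $M={\bf B}(\ell^2(X))\,\overline\otimes\,P$ define
$$\alpha_j(u_{mn}\otimes y)=u_{s_j(m)s_j(n)}\otimes\beta_j(y),$$
where $u_{mn}$, $m,n\in X$, are the matrix units. The fixed point algebra $N_j$ of $\alpha_j$ is a subfactor of index two, with expectation $E_j=\frac12({\rm id}+\alpha_j)$.

Fix $0<\lambda<1$. Let $\rho$ be the diagonal density matrix with entries $\rho_*=c$ and $\rho_n=c\lambda^{|n|}$, where $c$ is the normalizing constant. Take for $\varphi$ the state $\omega={\rm Tr}(\rho\,\cdot\,)\otimes\psi$, with GNS vector $\Omega$. Then
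$$\omega\circ E_1=\omega,\qquad\lambda\omega\leq\omega\circ E_2\leq\lambda^{-1}\omega,$$
so both subfactors satisfy (B).

The vectors $\xi_n=(u_{*n}\otimes1)\Omega$, $n\in\ZZ$, are mutually orthogonal, with $\|\xi_n\|^2=c\lambda^{|n|}$ and $\Delta\xi_n=\lambda^{-|n|}\xi_n$. Hence $\xi=\sum_{n\in\ZZ}\xi_n$ is a nonzero vector which lies in $D(\Delta^\theta)$ for all $0\leq\theta<1/2$. Since
$$\sum_{n=-k}^ku_{*n}\otimes1\in N_1,\qquad\sum_{n=1-k}^ku_{*n}\otimes1\in N_2,$$
we have $\xi\in\H_{N_1}\cap\H_{N_2}$.

Now let $y\in N=N_1\cap N_2$ have matrix entries $y_{mn}\in P$. Then $y_{*\,s_j(n)}=\beta_j(y_{*n})$, so the numbers $\psi(y_{*n}y_{*n}^*)$ do not depend on $n\in\ZZ$. Their sum is at most $\|y\|^2$, so $y_{*n}=0$ for all $n\in\ZZ$. Hence $(\xi_n,y\Omega)=\rho_n\psi(y_{*n})=0$, and $\xi$ is orthogonal to $\H_N$. Thus $e\neq e_1\wedge e_2$, and (\ref{half}) is false for every exponent $0\leq\theta<1/2$.

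If we take instead the weight $\varphi={\rm Tr}\otimes\psi$, both $N_j$ are modular covariant. For $y\in N$ the numbers $\psi((y^*y)_{nn})$ do not depend on $n\in\ZZ$, so $N\cap\nphi=N(u_{**}\otimes1)$. In this case $e\neq0$ and $\varphi$ is not semifinite on $N$, so Corollary \ref{invariant} applies while \cite[Theorem 3.3]{Carpi} does not.
\end{example}

We now determine when all assumptions on the subalgebras can be dropped.

\begin{theorem}\label{classification}
For a von Neumann algebra $M$ with a n.s.f.\ weight $\varphi$ the following are equivalent.
\begin{itemize}
\item[(i)] Every projection $p\in M$ with $\varphi(p)<\infty$ is finite.
\item[(ii)] $e=\bigwedge_{i\in I}e_i$ for every family of von Neumann subalgebras of $M$.
\item[(iii)] $\H_{N_1}\cap\H_{N_2}\cap D(\Delta^{1/2})\subset\H_{N_1\cap N_2}$ for all atomic abelian von Neumann subalgebras $N_1,N_2$ of $M$.
\end{itemize}
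\end{theorem}
\begin{proof}
If (i) holds, then $M$ is $\varphi$-finite and satisfies (A). So every subalgebra is $\varphi$-finite and satisfies (D), and (ii) follows from Theorem \ref{main}(ii). Clearly (ii) implies (iii).

Suppose that (i) fails, and let $p$ be an infinite projection of finite weight. It dominates a sequence of nonzero, mutually orthogonal and equivalent projections $p_k$, and $\varphi(p_k)\to0$.

On $\K=L^2(0,1)$ let $T_1$ and $T_2$ be the self-adjoint operators $-i\,d/dt$ with periodic and antiperiodic boundary conditions respectively. Let $A_j$ be the von Neumann algebra generated by $T_j$. It is the diagonal algebra of the basis $\{e^{i\pi nt}\}$, with $n$ even for $j=1$ and $n$ odd for $j=2$. No vector of the first basis is orthogonal to a vector of the second, so $A_1\cap A_2=\CC1$.

Choose an orthonormal basis $\{v_k\}$ of $\K$ contained in $C_c^\infty(0,1)$, and put $w_k=T_1v_k=T_2v_k$. Replacing $\{p_k\}$ by a subsequence, we may assume that
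\begin{equation}\label{summable}
\sum_k\varphi(p_k)^{1/2}\|w_k\|<\infty .
\end{equation}
A system of matrix units with diagonal $\{p_k\}$ defines an injective normal $*$-homomorphism $\pi:{\bf B}(\K)\to M$ with $\pi(|v_k\rangle\langle v_k|)=p_k$. Its range lies in $\nphi$, because $r=\pi(1)\leq p$. Define $W_k:\K\to\H$ by $W_kv=\pi(|v\rangle\langle v_k|)_\varphi$. Then $\|W_kv\|=\varphi(p_k)^{1/2}\|v\|$. Since $r_\varphi=\sum_k(p_k)_\varphi$, we have
$$\pi(x)_\varphi=\pi(x)r_\varphi=\sum_kW_kxv_k,\qquad x\in{\bf B}(\K).$$
Apply this to $x_{j,n}=T_j1_{[-n,n]}(T_j)\in A_j$, for which $x_{j,n}v_k=1_{[-n,n]}(T_j)w_k$. By (\ref{summable}) and dominated convergence,
$$\lim_{n\to\infty}\pi(x_{j,n})_\varphi=\sum_kW_kw_k=:\xi,\qquad j=1,2 .$$
Thus $\xi\in\H_{N_1}\cap\H_{N_2}$, where $N_j=\pi(A_j)+\CC(1-r)$. Moreover $\xi\in D(S)$, because $S$ is closed and the $x_{j,n}$ are self-adjoint.

We have $N_1\cap N_2=\CC r+\CC(1-r)$ and $r\xi=\xi$. So (iii) would force $\xi=\kappa r_\varphi$ for some $\kappa\in\CC$. If $s$ is the eigenprojection of $T_1$ for an eigenvalue $\mu\in2\pi\ZZ$, we would then get
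$$\kappa\,\pi(s)_\varphi=\pi(s)\xi=\lim_n\pi(sx_{1,n})_\varphi=\mu\,\pi(s)_\varphi .$$
Hence $\kappa=\mu$ for every $\mu\in2\pi\ZZ$, which is absurd.
\end{proof}

\begin{remark}
For a state, condition (i) means that $M$ is finite, which is the setting of \cite{Skau}. For $M={\bf B}(\K)$ and $\varphi={\rm Tr}(h\,\cdot\,)$ it means that $h^{-1}$ is bounded. It holds for every weight that dominates a n.s.f.\ trace, and for no n.s.f.\ weight on an algebra of type III.

When $\varphi$ is a state, each algebra $N_j$ in the last proof is the range of the faithful normal conditional expectation $x\mapsto\sum_s\varphi(s)^{-1}\varphi(sxs)\,s$, where $s$ runs over the minimal projections of $N_j$. So Theorem \ref{main}(i) becomes false if absolute continuity is omitted from (B).
\end{remark}

For arbitrary subalgebras, the invariance of $\F$ under $\Delta^{it}$ does not imply (\ref{equality}), since one can have $\F=\H$ and $N=\CC1$, see \cite[\S1]{Carpi}. We end by showing that, for a state, the implication is restored by passing to real subspaces. The proof combines the generalized conditional expectations of Accardi and Cecchini \cite{AC} with a convexity argument in the spirit of \cite{KS}.

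\begin{proposition}\label{real}
Let $\varphi$ be a state with GNS vector $\Omega$. For a subalgebra $Q$ put $\V_Q=\overline{\{x\Omega:x=x^*\in Q\}}$. Let $\{N_i:i\in I\}$ be arbitrary von Neumann subalgebras of $M$, with intersection $N$, and let $\V=\bigcap_i\V_{N_i}$. Then $N$ is modular covariant with $\V_N=\V$ if and only if $\Delta^{it}\V=\V$ for all $t\in\RR$.
\end{proposition}
\begin{proof}
The condition is clearly necessary. Assume that it holds. Let $S_i=J_i\Delta_i^{1/2}$ be the Tomita operator of $N_i$ and $\Omega$ on $\H_{N_i}$. Then $S_i\subset S$ and $\V+i\V\subset D(S_i)$. For $x\in M$ the operator $e_iJxJe_i$ on $\H_{N_i}$ commutes with $N_i$. Its conjugate by $J_i$ is therefore the restriction of a unique $\gamma_i(x)\in N_i$. The map $\gamma_i$ is a $*$-preserving linear contraction, and $\gamma_i(x)\Omega=C_ix\Omega$, where $C_i=J_ie_iJ$ is a contraction on $\H$.

We claim that $C_i$ fixes $\V$ pointwise. Let $\D$ be the linear span of the vectors $k(\log\Delta)\xi$ with $\xi\in\V$ and $k\in C_c^\infty(\RR)$. Its closure contains $\V$, and writing $k$ as a Fourier integral shows that $\D\subset\V+i\V$. Moreover $\D$ is invariant under $S$ and under all powers of $\Delta$, hence also under $J$. For $\xi\in\D$ and $\eta\in D(S_i)$ we have $(S_i\xi,S_i\eta)=(\eta,\Delta\xi)$, where $\Delta\xi\in\D\subset\H_{N_i}$. So $\Delta_i\xi=\Delta\xi$, and by iteration $\Delta_i^n\xi=\Delta^n\xi$ for all $n\geq1$. Thus $\xi$ has bounded spectral support for both operators, and polynomial approximation gives $\Delta_i^{1/2}\xi=\Delta^{1/2}\xi$. It follows that $J_i=J$ on $\Delta^{1/2}\D=\D$. Hence $C_i$ is the identity on $\D$, which proves the claim.

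Let $\xi\in\V$. The set $\{x\Omega:x=x^*\in M,\ \|x\|\leq n\}$ is convex, weakly compact and mapped into itself by every $C_i$. Let $y_n\Omega$ be its unique point nearest to $\xi$. Since $\|C_iy_n\Omega-\xi\|\leq\|y_n\Omega-\xi\|$, this point is fixed by $C_i$, that is, $y_n=\gamma_i(y_n)\in N_i$. So $y_n\in N$. As $\xi\in\V_M$ we have $y_n\Omega\to\xi$, and therefore $\V=\V_N$.

Finally, if $x=x^*\in N$, then $\sigma_t(x)\Omega\in\V$ is fixed by every $C_i$. Hence $\sigma_t(x)=\gamma_i(\sigma_t(x))\in N_i$ for all $i$, and $N$ is modular covariant.
\end{proof}

\end{document}
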